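\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\CW}{\textnormal{Condorcet winning response}}

\title{A Short Proof That Condorcet Winning Responses Are Rare:\\
From the Luce Model to a One-Dimensional Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a large language model aligned by Nash learning from human feedback
collapses to one response depends on whether some response wins all of its
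majority comparisons. Liu, Long, Shi, Su, and Xiao proved that when
$m\geqslant 3$ labelers rank $n+1$ responses according to a Luce model with
bounded weights, such a Condorcet winning response exists with probability
$n^{1-m/\lceil m/2\rceil}$, up to logarithmic factors. We first give a
self-contained, half-page proof of their upper bound, in a stronger form. After
one conditioning, the bound reduces to the integral $\int_0^1t^{-\theta}\dd t$.
Next, we obtain their lower bound from a single union bound. Finally, a few more
lines remove the logarithmic factors, so that the probability is
$\Theta(n^{1-m/\lceil m/2\rceil})$ for every fixed $m\geqslant 3$, odd or even.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Large language models (LLMs) are commonly aligned by fitting a reward to human
comparisons and then maximizing it \citep{ouyang}. Majority preferences can be
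cyclic, and then no reward reproduces them. Nash learning from human feedback
(NLHF) avoids rewards by solving a two-player game whose payoffs are the pairwise
preferences themselves \citep{munos}.

\citet{liu} asked when the solution of this game keeps more than one response. In
the absence of ties, they showed that it collapses exactly when there is a
\emph{Condorcet winning response}, one that defeats each rival by a strict
majority. Their main technical result is that such a response is rare, even if
some responses are systematically more popular than others. The purpose of this
paper is to give a short proof of that result.

\subsection{A Statistical Possibility, Revisited}

Suppose that $m\geqslant 3$ labelers independently rank $n+1$ responses under a
Luce model with weights in $[A,B]$, and put $l=\lceil m/2\rceil$. The two theorems
of \citet[Section~3.3]{liu} give explicit upper and lower bounds on the
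probability of a Condorcet winning response. For fixed $m$, $A$, and $B$, these
have orders $n^{1-m/l}(\log n)^{m+2m/l}$ and $n^{1-m/l}$, respectively. We prove
that, for $n\geqslant 3$,
\[
\PP_{m,n}(\CW)\leqslant e^2\left(\frac{B\log n}{A}\right)^m\frac{n+1}{n^{m/l}}\,.
\]
This implies their upper bound for all values of the parameters, along with its
extension to a minority of arbitrary labelers. We also recover their lower bound,
with its unspecified constant equal to $1/2$. A variant of our last step replaces
the factor $e^2(\log n)^m$ above by $e\,2^m$, which closes the gap between the two
orders.

\subsection{Technical Contributions}

The proof of the upper bound in \citet[Section~4 and Appendix~E]{liu} is organized
around the $m$ ranks given to a fixed response. With unequal weights, conditioning
on these ranks leaves a complicated distribution. When the product of the largest
ranks is large, the proof handles this through Darroch's theorem on the mode of a
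Bernoulli sum, Bernstein's inequality, and a rearrangement inequality for
products. When it is small, the proof uses a generating-function estimate and
treats first places separately.

We do not use ranks, and we need none of these tools. Two observations take their
place.
\begin{enumerate}
\item Let $U$ be the exponential score that a labeler gives to the fixed response,
and let $x=1-e^{-AU}$. Given $x$, each rival is ranked higher with probability at
least $x$. Moreover, $x$ has density at most $B/A$. This is all that we need to
know about the weights.
\item The conditional probability of winning is at most $e^{-np}$, where $p$ is
the product of the $l$ largest of the $m$ values of $x$. Once $e^{-np}$ is bounded
by a negative power of $np$, the expectation is bounded by a product of
one-dimensional integrals. No division into typical and exceptional cases is
required.
\end{enumerate}

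\subsection{Related Work}

Equal weights give the impartial culture, in which all rankings are equally
likely. In that model, \citet{garman} conjectured and \citet{may} proved that a
Condorcet winner becomes unlikely as the number of alternatives grows. For odd
$m$, \citet{sauermann} found the rate $n^{1-m/l}$ together with its leading
constant. She conditions on the scores of one alternative and rescales to the
integral of $e^{-\sigma_l}$ over $(0,\infty)^m$, where $\sigma_l$ is the $l$th
elementary symmetric polynomial. The finiteness of this integral is a separate
lemma. \citet{berchenko} give a short version of this reduction in their study of
Smith sets, again for odd $m$ and equal weights, and they quote her lemma. Our
conditioning follows these papers, as does the rescaling in
Section~\ref{sec:sharp}.

The argument closest to our Section~\ref{sec:upper} is that of
\citet[Lemma~3.2]{lin}, who show that under impartial culture it is unlikely that
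any alternative wins two votes against every rival. They compare the product of
the $m-1$ largest of $m$ uniform variables with a power of the full product, then
split the domain of integration and estimate a Gamma tail. \citet{liu} apply the
same comparison of geometric means to ranks, followed by Markov's inequality. We
borrow this comparison, and optimizing over a power is the standard device behind
Chernoff bounds. What we add is the way the two observations above combine these
ideas: unequal weights cost one line, and both the splitting and the
multidimensional integral disappear. For equal weights, the unbeaten responses
defined below are also known as $k$-dominant skyline points \citep{hwang}.

Section~\ref{sec:results} gives the model and the results, and deduces the upper
bounds of \citet{liu} from ours. Section~\ref{sec:upper} contains the whole proof
of the upper bound, and Section~\ref{sec:lower} that of the lower bound.
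Section~\ref{sec:sharp} removes the logarithm, and Section~\ref{sec:discuss}
closes with a discussion.

\section{Rarity of Condorcet Winning Responses}\label{sec:results}

This section states two results for a fixed number $m\geqslant 3$ of labelers:
\begin{enumerate}
\item A Condorcet winning response exists with probability of order
$n^{1-m/\lceil m/2\rceil}$.
\item With probability tending to one, no solution of NLHF is a single response.
\end{enumerate}

\subsection{Preliminaries of the Luce Model}

Throughout, $l=\lceil m/2\rceil$, and logarithms are natural.

\begin{assumption}[Luce Model with Bounded Weights]\label{ass:luce}
The responses $y_1,\ldots,y_{n+1}$, where $n\geqslant 1$, have weights
$\lambda_1,\ldots,\lambda_{n+1}\in[A,B]$, where $0<A\leqslant B$. Each of $m$
labelers independently builds a ranking from the top down, choosing the next
response among those that remain with probability proportional to its weight.
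\end{assumption}

\begin{definition}[Unbeaten and Condorcet Winning Responses]
A response is \emph{$q$-unbeaten} if no other response is ranked above it by $q$
or more labelers. It is a \emph{Condorcet winning response} if it is ranked above
each other response by more than $m/2$ labelers or, equivalently, if it is
$l$-unbeaten.
\end{definition}

At most one response is Condorcet winning. We write $\PP_{m,n}(\CW)$ for the
probability that there is one. As in \citet{liu}, we generate the rankings by the
following classical construction; see \citet{yellott}.

\begin{lemma}\label{lem:scores}
Let $U_i^j$, for $1\leqslant i\leqslant n+1$ and $1\leqslant j\leqslant m$, be
independent exponential variables, where $U_i^j$ has rate $\lambda_i$. If labeler
$j$ ranks $y_i$ above $y_{i'}$ whenever $U_i^j<U_{i'}^j$, then the rankings
satisfy Assumption~\ref{ass:luce}.
\end{lemma}

\begin{proof}
The smallest score of labeler $j$ is $U_i^j$ with probability proportional to
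$\lambda_i$. Given its index and value, the excesses of the other scores over it
are independent exponentials with the original rates. Now iterate.
\end{proof}

\subsection{Probability of a Condorcet Winning Response}

We state the upper bound for a general quota $q$, since the proof is the same.

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:luce}, let $n\geqslant 3$ and let $q$ be an integer with
$m/2\leqslant q\leqslant m$. Then
\[
\PP(\textnormal{some response is $q$-unbeaten})
\leqslant e^2\left(\frac{B\log n}{A}\right)^m\frac{n+1}{n^{m/q}}\,.
\]
\end{theorem}

The case $q=l$ contains the upper bound of \citet{liu}, which reads as follows.

\begin{corollary}\label{cor:liu}
Under Assumption~\ref{ass:luce}, for all $m\geqslant 3$ and $n\geqslant 1$,
\begin{equation}\label{eq:liu}
\begin{aligned}
&\PP_{m,n}(\CW)\\
&\quad\leqslant (m+1)(n+1)n^{-\frac ml}(\log n)^{\frac{2m}{l}}(\log n+1)^m
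   \left(\frac{2B}{A}\right)^{2m}+\frac{m(m-1)(n+1)B^2}{A^2n^2}\\
&\qquad+e^{\frac BA m}(n+1)^{(3+\frac BA)m+1}
   \left(e^{-3(\log n)^2/16}+e^{-2^{-l}(\log n)^2}\right).
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
For $n\geqslant 3$, the first term alone exceeds the bound in
Theorem~\ref{thm:upper}, because $\log n\geqslant 1$, $B/A\geqslant 1$, and
$4^m\geqslant e^2$. For $n\leqslant 2$, the second term exceeds $1$.
\end{proof}

The next theorem is the lower bound of \citet{liu}, with their constant $c$ equal
to $1/2$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{ass:luce}, for all $m\geqslant 3$ and $n\geqslant 1$,
\[
\PP_{m,n}(\CW)\geqslant \frac12\left(\frac AB\right)^m
\frac{1}{2^{m+m/l}\binom ml^{m/l}}\cdot\frac{n+1}{n^{m/l}}\,.
\]
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give their rate
$\tilde\Theta(n^{1-m/l})$. In fact, the logarithm is unnecessary.

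\begin{theorem}\label{thm:sharp}
Under Assumption~\ref{ass:luce}, for all $m\geqslant 3$ and $n\geqslant 1$,
\[
\PP_{m,n}(\CW)\leqslant e\left(\frac{2B}{A}\right)^m\frac{n+1}{n^{m/l}}\,.
\]
Hence this probability is $\Theta(n^{1-m/l})$ as $n\to\infty$ with $m$, $A$, and
$B$ fixed.
\end{theorem}

\subsection{Extension to Arbitrary Labelers and to Ties}

The freedom to choose $q$ gives two further consequences. The first contains the
corollary of \citet{liu} on labelers who do not follow the model.

\begin{corollary}
Let $m\geqslant 3$ and $0\leqslant k<m-l$. Suppose that $m-k$ labelers satisfy
Assumption~\ref{ass:luce}, while the other $k$ submit arbitrary rankings, which
may depend on the rest. Then, for $n\geqslant 3$,
\[
\PP_{m,n}(\CW)\leqslant e^2\left(\frac{B\log n}{A}\right)^{m-k}
\frac{n+1}{n^{(m-k)/l}}\,,
\]
which tends to zero as $n\to\infty$. Moreover, \eqref{eq:liu} holds for all
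$n\geqslant 1$ with $m$ replaced by $m-k$ on its right-hand side and $l$
unchanged.
\end{corollary}

\begin{proof}
A Condorcet winning response remains $l$-unbeaten when the $k$ labelers are
deleted. Since $l<m-k\leqslant 2l$, Theorem~\ref{thm:upper} applies to the others
with $q=l$. Since $m-k\geqslant 3$, the proof of Corollary~\ref{cor:liu} gives the
last claim.
\end{proof}

For the second, let $\cP(y\succ y')$ be the fraction of labelers who rank $y$
above $y'$, with $\cP(y\succ y)=1/2$. Unregularized NLHF solves
\[
\max_\pi\min_{\pi'}\ \E_{y\sim\pi,\,y'\sim\pi'}\,\cP(y\succ y')
\]
over distributions $\pi,\pi'$ on the responses. We allow $m$ to be even, so ties
may occur.

\begin{corollary}
Under Assumption~\ref{ass:luce}, with $m\geqslant 3$, $A$, and $B$ fixed, the
probability that some optimal $\pi$ is a point mass tends to zero as $n\to\infty$.
\end{corollary}

\begin{proof}
By symmetry and the minimax theorem, the game has value $1/2$. An optimal point
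mass at $y$ therefore satisfies $\cP(y\succ y')\geqslant 1/2$ for all $y'$, so $y$
is $q$-unbeaten with $q=\lfloor m/2\rfloor+1$. Apply Theorem~\ref{thm:upper},
noting that $q<m$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Fix a response $y_w$, and let $W$ be the event that it is $q$-unbeaten. With the
scores of Lemma~\ref{lem:scores}, set
\[
x_j=1-e^{-AU_w^j},\qquad j=1,\ldots,m.
\]
These variables are independent. Since $\PP(x_j>t)=(1-t)^{\lambda_w/A}$ and
$1\leqslant\lambda_w/A\leqslant B/A$, each has density at most $B/A$ on $(0,1)$.
Let $p=p(x)$ be the product of the $q$ largest coordinates of
$x=(x_1,\ldots,x_m)$.

\paragraph*{Step 1.}
Given $x$, the events $\{U_i^j<U_w^j\}$, over all $i\neq w$ and all $j$, are
independent and have probabilities $1-e^{-\lambda_iU_w^j}\geqslant x_j$. So each
of the $n$ rivals, independently and with probability at least $p$, is ranked
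above $y_w$ by all of the $q$ labelers with the largest $x_j$. On $W$ this happens
for no rival. Hence
\begin{equation}\label{eq:key}
\PP(W)\leqslant\E\,(1-p)^n\leqslant\E\,e^{-np}.
\end{equation}

\paragraph*{Step 2.}
The geometric mean of the $q$ largest coordinates is at least that of all $m$,
that is, $p^{m/q}\geqslant x_1\cdots x_m$. Also, $e^{-z}\leqslant z^{-a}$ for
$z>0$ and $0\leqslant a\leqslant 2$, because
$z^a\leqslant\max\{1,z^2\}\leqslant e^z$. Take $\theta=1-1/\log n\in(0,1)$ and
$a=\theta m/q\leqslant 2$. Then
\[
\E\,e^{-np}\leqslant\E\,(np)^{-a}
\leqslant n^{-a}\prod_{j=1}^m\E\,x_j^{-\theta}
\leqslant n^{-a}\left(\frac BA\int_0^1t^{-\theta}\dd t\right)^m
=\frac{e^{m/q}}{n^{m/q}}\left(\frac{B\log n}{A}\right)^m.
\]
Use $m/q\leqslant 2$ and sum over the $n+1$ choices of $w$. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We keep the threshold $t=B^{-1}\bigl(2n\binom ml\bigr)^{-1/l}$ chosen by
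\citet{liu}, and replace their inclusion--exclusion argument by a union bound. Fix
$w$. Let $G$ be the event that all $m$ scores of $y_w$ are at most $t$, and let
$H$ be the event that no rival has $l$ scores that are at most $t$. These events
are independent, and on $G\cap H$ the response $y_w$ is $l$-unbeaten. Since
$At\leqslant 1$ and $\PP(U_i^j\leqslant t)\leqslant Bt$,
\[
\PP(G)\geqslant\bigl(1-e^{-At}\bigr)^m\geqslant\left(\frac{At}{2}\right)^m,
\qquad
\PP(H^c)\leqslant n\binom ml(Bt)^l=\frac12.
\]
Thus $y_w$ is Condorcet winning with probability at least $\frac12(At/2)^m$. These
$n+1$ events are disjoint, and adding their probabilities gives the theorem. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Inequality~\eqref{eq:key} holds for every $n\geqslant 1$. Take $q=l$ and use the
density bound to get
\[
\PP(y_w\textnormal{ is Condorcet winning})\leqslant\left(\frac BA\right)^m I,
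\qquad I=\int_{(0,\infty)^m}e^{-np(x)}\dd x.
\]
We evaluate $I$ exactly. There are $l\binom ml$ ways to choose the positions of
the $l$ largest coordinates and the position of the smallest among them. Call that
coordinate $s$, and write the $l-1$ larger ones as $sz_1,\ldots,sz_{l-1}$ with
each $z_i>1$. The Jacobian is $s^{l-1}$, and integrating out the $m-l$ coordinates
below $s$ contributes $s^{m-l}$. Therefore
\begin{align*}
I&=l\binom ml\int_{(1,\infty)^{l-1}}\int_0^\infty
   s^{m-1}e^{-ns^lz_1\cdots z_{l-1}}\dd s\dd z\\
 &=\binom ml\frac{\Gamma(m/l)}{n^{m/l}}\left(\int_1^\infty z^{-m/l}\dd z\right)^{l-1}
 =\binom ml\frac{\Gamma(m/l)}{n^{m/l}}\left(\frac{l}{m-l}\right)^{l-1}.
\end{align*}
Here $\binom ml\leqslant 2^m$, and $\Gamma(m/l)\leqslant 1$ because
$1<m/l\leqslant 2$. The last factor is at most $e$ because
$m-l\geqslant l-1\geqslant 1$. Summing over $w$ proves the inequality, and
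Theorem~\ref{thm:lower} supplies the matching lower bound. \qed

\section{Discussion}\label{sec:discuss}

The proofs show where the exponent $m/l$ comes from. A response has a fair chance
of winning once all $m$ of its scores are of order $n^{-1/l}$, which happens with
probability of order $n^{-m/l}$. The comparison of geometric means shows that
unbalanced scores cannot improve this exponent. None of the arguments requires the
labelers to share their weights. All of our bounds therefore hold, with the same
proofs, when labeler $j$ uses weights $\lambda_i^j\in[A,B]$ of their own.

Unbounded weights remain to be understood. For arbitrary positive weights, the
argument of Section~\ref{sec:lower} with
$t=\bigl(2\binom ml\sum_i\lambda_i^l\bigr)^{-1/l}$ gives the lower bound
$c_m\sum_i\lambda_i^m\big/\bigl(\sum_i\lambda_i^l\bigr)^{m/l}$, where $c_m>0$
depends only on $m$. We do not know whether this expression gives the correct
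order for every Luce model.

\end{document}
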